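\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,hyperref}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb C}
\newcommand{\cpt}{\mathbb K}
\newcommand{\prot}{\mathbin{\hat{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\smap}{\mathrm{map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ho}{\mathtt{h}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\KKcat}{\mathtt{KK}}
\newcommand{\ikk}{\mathtt{KK}_\infty}
\newcommand{\iCsep}{\mathtt{SC}^*_\infty}
\newcommand{\iNS}{\mathtt{N}\mathcal{S}_*}
\newcommand{\pNSp}{\mathtt{NSp'}}
\newcommand{\SHo}{\mathtt{\Sigma Ho^{C^*}}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
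\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Noncommutative spectra and Kasparov theory via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 46L85, 55P42, 18N60}
\keywords{noncommutative spectra, stable $\infty$-categories, colocalizations, $\KK$-theory, Cuntz picture}

\begin{abstract}
We give a short proof of Mahanta's theorem that the Kasparov category of separable $C^*$-algebras is a full triangulated subcategory of the homotopy category of $\ikk=\pNSp[\cpt^{-1}]^\op$, and that $\pNSp[\cpt^{-1}]$ is compactly generated and closed symmetric monoidal. The spaces $\Hom(qS^nA,\cpt\prot B)$ form an $\Omega$-spectrum. By the Yoneda lemma this spectrum has, as a functor of $B$, the same universal property as the mapping spectrum from $A$ to $B$ in $\ikk$. Hence the two agree. From $\KK$-theory the argument needs only the Cuntz picture, Bott periodicity, and excision for semisplit extensions.
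\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

In \cite{Mah} Mahanta introduced a stable $\infty$-category $\pNSp$ of noncommutative spectra and its colocalization $\pNSp[\cpt^{-1}]$ at the algebra of compact operators. Both are compactly generated and closed symmetric monoidal. Every separable $C^*$-algebra $A$ defines an object $\kk(A)$ of $\ikk=\pNSp[\cpt^{-1}]^\op$. Although Kasparov theory plays no part in this construction, the main theorem of that article (Theorem 2.4 of \cite{Mah}) says that $\kk$ induces a fully faithful functor on the Kasparov category:
$$\KK(A,B)\cong\ho\ikk(\kk(A),\kk(B)).$$
The purpose of this article is to prove this by writing down the mapping spectra of $\ikk$ between such objects.

The original proof passes through two intermediate triangulated categories. It embeds the Spanier--Whitehead category of $C^*$-algebras, presents the category $\SHo$ of Cuntz--Meyer--Rosenberg as a Verdier quotient of it, and embeds $\SHo$ by the Neeman--Thomason localization theorem. It then invokes the comparison between $\SHo$ and $\KK$-theory (Theorems 8.28 and 13.7 of \cite{CMR}). Later work offers a second route. Land--Nikolaus \cite{LN} showed, using the fibration category of Uuye \cite{Uuye}, that the Dwyer--Kan localization of separable $C^*$-algebras at the $\KK$-equivalences is a stable $\infty$-category enhancing the Kasparov category. Bunke--Engel--Land \cite{BEL} characterized it by a universal property that refines the one of Higson \cite{Hig}, and one can then compare universal properties with $\ikk$. Bunke \cite{Bun} built this enhancement independently of classical $\KK$-theory and identified its mapping spaces with $\Hom(qA,\cpt\prot B)$. His treatment also redevelops the analysis, which we do not attempt.

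Our proof uses no intermediate category. In particular, it needs no computation of morphisms in a Verdier quotient or a Dwyer--Kan localization, and no universal property of the Kasparov category. We regard noncommutative spectra as functors on $C^*$-algebras. The Cuntz picture then supplies an explicit noncommutative spectrum $\bP_A$, whose $n$-th space is the functor $\Hom(qS^nA,\cpt\prot-)$. Up to stabilization by $\cpt$ each of these functors is corepresentable, so the Yoneda lemma computes the maps out of $\bP_A$. The answer is the same as for the mapping spectrum $\smap(\kk(A),\kk(-))$, and the theorem follows.

Several ideas in this argument are borrowed. Garkusha \cite{Gar} proved embedding theorems for algebraic bivariant $K$-theory by exhibiting explicit fibrant replacements of suspension spectra, and our strategy is of the same kind. Spectra were built from the Cuntz picture by Joachim--Stolz \cite{JS}, and the stabilization of $qA$ serves as a cofibrant replacement of $A$ in the work of Joachim--Johnson \cite{JJ}. Proposition \ref{Pfree} is a spectrum valued analogue of Higson's description of the natural transformations out of $\KK(A,-)$ in \cite{Hig} (compare also \cite{LN}). Lemma \ref{qlemma} is due to Cuntz \cite{Cun87}. Our contribution is the direct verification of the universal property of $\bP_A$, which replaces the comparison theorems above.

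In Section \ref{functors} we describe $\pNSp$ as a category of functors. In Section \ref{coloc} we establish the formal properties of $\pNSp[\cpt^{-1}]$ (see Proposition \ref{Rprop}) and the universal property of its mapping spectra (see Proposition \ref{Mfree}). These two sections involve no $\KK$-theory. In Section \ref{kasparov} we construct $\bP_A$ and prove the main result (see Theorem \ref{main}). No result of \cite{Mah} is used. Its other results, on $\SHo$ and on bootstrap categories, are not discussed here.

\medskip
\noindent
{\bf Notations and conventions:} All $C^*$-algebras are separable and $\prot$ is the maximal tensor product. We write $SA=C_0((0,1),A)$, and $\Cone(f)$ for the mapping cone of $f$. The space $\Hom(A,B)$ of $*$-homomorphisms carries the point-norm topology and is based at $0$, so that $\Omega\Hom(A,B)=\Hom(A,SB)$. We fix a rank one projection $e\in\cpt=\cpt(\ell^2)$ and define $\iota_B:B\to\cpt\prot B$ by $b\mapsto e\otimes b$. A surjection is {\em semisplit} if it has a completely positive contractive section. Mapping spaces are denoted by $\Map$, mapping spectra by $\smap$, and homotopy categories by $\ho$. Besides the basic theory of $\Ind$-completions and spectrum objects we use the following two facts and their duals.
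\begin{enumerate}
\item[(L1)] Let $\alpha:\id\to T$ be a transformation of endofunctors of an $\infty$-category, such that $T\alpha$ and $\alpha T$ are equivalences. Then $T$ is a localization with unit $\alpha$, and its essential image consists of the objects $X$ for which $\alpha_X$ is an equivalence [Proposition 5.2.7.4 of \cite{HTT}].
\item[(L2)] Let $T$ be a localization of a symmetric monoidal $\infty$-category, such that the maps inverted by $T$ are closed under tensoring with arbitrary objects. Then the essential image of $T$ is symmetric monoidal under $T(X\otimes Y)$, and $T$ is a symmetric monoidal functor onto it [Example 2.2.1.7 and Proposition 2.2.1.9 of \cite{HA}].
\end{enumerate}

\section{Noncommutative spectra as functors}\label{functors}

We begin with the definitions. The topological nerve $\iCsep$ of the category of separable $C^*$-algebras is pointed and has finite limits. Products are direct sums, the fiber of $f$ is $\Cone(f)$, and the loop object of $B$ is $SB$ (see Section 2 of \cite{MahNSH}). The functor $D\prot-$ preserves extensions and path algebras, hence homotopy pullbacks, so it is left exact on $\iCsep$. Therefore the $\infty$-category of pointed noncommutative spaces $\iNS=\Ind((\iCsep)^\op)$ and its stabilization $\Sp(\iNS)$ are closed symmetric monoidal, and the functors
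$$(\iCsep)^\op\overset{j}{\longrightarrow}\iNS\overset{\Sigma^\infty}{\longrightarrow}\Sp(\iNS)$$
are symmetric monoidal and preserve finite colimits (see Sections 4.8.1 and 4.8.2 of \cite{HA}, and \cite{MahSM}).

By Corollary 5.3.5.4 of \cite{HTT}, $\iNS$ is the $\infty$-category of left exact functors $F$ from $\iCsep$ to spaces, and $j(A)=\Hom(A,-)$. Such functors are canonically pointed, and left exactness gives an equivalence
\begin{equation}\label{loop}
\Omega F(B)\simeq F(SB),
\end{equation}
natural in $F$ and $B$. An object $Y$ of $\Sp(\iNS)$ is a sequence $(Y_n)_{n\geq0}$ in $\iNS$ with equivalences $Y_n\simeq\Omega Y_{n+1}$. Equivalently, it is a left exact functor from $\iCsep$ to spectra. Since $\Sp(\iNS)$ is the limit of the tower of loop functors on $\iNS$ (Proposition 1.4.2.24 of \cite{HA}), we have
\begin{equation}\label{tower}
\Map(X,Y)\simeq{\varprojlim}_n\,\Map(X_n,Y_n).
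\end{equation}
The Yoneda lemma gives $\smap(\Sigma^\infty j(B),Y)\simeq Y(B)$.

\begin{defn}[\cite{Mah}]
For a semisplit surjection $f$ let $\theta_f:\ker(f)\to\Cone(f)$ be the canonical inclusion. Let $L:\Sp(\iNS)\to\pNSp$ be the localization whose kernel is generated under colimits and shifts by the cones of all the maps $\Sigma^\infty j(\theta_f)$. We set $y=L\circ\Sigma^\infty\circ j$.
\end{defn}

We identify $\pNSp$ with the full subcategory of local objects. By the Yoneda lemma $Y$ is local if and only if every $Y(\theta_f)$ is an equivalence. Thus $\pNSp$ consists of the left exact functors to spectra that take semisplit extensions to fiber sequences, and
\begin{equation}\label{yoneda}
\smap(y(B),Y)\simeq Y(B)\qquad\text{for } Y\in\pNSp.
\end{equation}
If $f$ is a semisplit surjection, then so is $\id_D\otimes f$, and exactness of $\prot$ identifies
\begin{equation}\label{theta}
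\id_D\otimes\theta_f=\theta_{\id_D\otimes f}.
\end{equation}

\begin{prop}\label{NSp}
The stable $\infty$-category $\pNSp$ is compactly generated by the objects $y(B)$. It is closed symmetric monoidal, and $L$ and $y$ are symmetric monoidal.
\end{prop}

\begin{proof}
Colimits of spectra commute with finite limits, so colimits in $\Sp(\iNS)$ and in $\pNSp$ are computed pointwise. The evaluation functors therefore preserve colimits, and they jointly detect zero objects. Hence the objects $\Sigma^\infty j(B)$, respectively $y(B)$, which corepresent them are compact generators. By \eqref{theta}, tensoring a generator of $\ker(L)$ with a generator $\Sigma^\infty j(D)$ of $\Sp(\iNS)$ gives a generator of $\ker(L)$. So $\ker(L)$ is a tensor ideal and (L2) applies. The resulting tensor product $L(X\otimes Y)$ preserves colimits in each variable.
\end{proof}

\section{$\cpt$-colocalization and $\cpt$-stable functors}\label{coloc}

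Everything in this section rests on the following standard observation.

\begin{lem}\label{isometry}
Let $v,w:H\to H'$ be isometries between separable infinite dimensional Hilbert spaces. Then $\Ad(v),\Ad(w):\cpt(H)\to\cpt(H')$ are homotopic. In particular, the maps $\iota_{\cpt\prot B}$ and $\id_\cpt\otimes\iota_B$ from $\cpt\prot B$ to $\cpt\prot\cpt\prot B$ are homotopy equivalences.
\end{lem}

\begin{proof}
It suffices to join $v$ to $w$ by a strongly continuous path of isometries. Take $H'=L^2[0,1]$. Shrinking $[0,1]$ onto its left or right half gives two such paths in $B(H')$ that start at the identity. Composing with them, we may assume that $v$ and $w$ have orthogonal ranges. Now use $\cos(t)v+\sin(t)w$. For the last assertion, the maps $x\mapsto e\otimes x$ and $x\mapsto x\otimes e$ are of the form $\Ad(v)$, and we may choose $w$ to be unitary.
\end{proof}

Let $R=y(\cpt)\otimes-:\pNSp\to\pNSp$, so that $Ry(B)\simeq y(\cpt\prot B)$. The map $\iota_\CC$ induces $\varepsilon:R\to\id$. As in \cite{Mah}, we denote the essential image of $R$ by $\pNSp[\cpt^{-1}]$.

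\begin{prop}\label{Rprop}
The functor $R$ is a colocalization with counit $\varepsilon$. The $\infty$-category $\pNSp[\cpt^{-1}]$ is stable, compactly generated by the objects $Ry(B)$, and closed symmetric monoidal. The functor $R:\pNSp\to\pNSp[\cpt^{-1}]$ is symmetric monoidal and preserves colimits.
\end{prop}

\begin{proof}
By Lemma \ref{isometry} both $R\varepsilon$ and $\varepsilon R$ are equivalences, so the dual of (L1) applies. The image of $R$ consists of those $X$ for which $\varepsilon_X$ is an equivalence. Since $R$ preserves colimits, the image is closed under colimits and shifts, and it is generated by the compact objects $Ry(B)\simeq y(\cpt\prot B)$. Finally $R(X\otimes Y)\simeq R(X)\otimes Y$. Hence the dual of (L2) applies, and the tensor product on the image is the restriction of that of $\pNSp$.
\end{proof}

\begin{defn}[\cite{Mah}]
Let $\ikk=\pNSp[\cpt^{-1}]^\op$, and let $\kk:\iCsep\to\ikk$ be the opposite of $R\circ y$. By the above, $\kk$ is left exact and symmetric monoidal.
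\end{defn}

Call a functor $F$ on $\iCsep$ {\em $\cpt$-stable} if it inverts every $\iota_B$. Put $UF=F(\cpt\prot-)$ and let $\eta:F\to UF$ be induced by $\iota$. The operation $U$ preserves $\iNS$ because $\cpt\prot-$ is left exact, and it preserves $\pNSp$ by \eqref{theta}. By Lemma \ref{isometry} both $U\eta$ and $\eta U$ are equivalences. So (L1) shows that in either category $UF$ is $\cpt$-stable and
\begin{equation}\label{U}
\eta^*:\Map(UF,G)\overset{\sim}{\longrightarrow}\Map(F,G)\qquad\text{for every $\cpt$-stable } G.
\end{equation}

\begin{defn}
Let $X\in\pNSp$ be $\cpt$-stable and $x\in\pi_0X(A)$. The pair $(X,x)$ is {\em free on $A$} if for every $\cpt$-stable $Y\in\pNSp$ the map $\pi_0\Map(X,Y)\to\pi_0Y(A)$, $g\mapsto g(x)$, is bijective.
\end{defn}

Two pairs that are free on $A$ corepresent the same functor. Hence there is an equivalence between them that matches the distinguished classes.

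\begin{prop}\label{Mfree}
The functor $M_A=\smap_{\ikk}(\kk(A),\kk(-))$ is a $\cpt$-stable object of $\pNSp$, and the pair $(M_A,\id_{\kk(A)})$ is free on $A$.
\end{prop}

\begin{proof}
Composition with $\varepsilon$, followed by \eqref{yoneda}, gives equivalences natural in $B$:
$$M_A(B)=\smap_{\pNSp}(Ry(B),Ry(A))\simeq\smap_{\pNSp}(y(\cpt\prot B),y(A))\simeq y(A)(\cpt\prot B).$$
Thus $M_A\simeq Uy(A)$. The class $\id_{\kk(A)}$ goes to $\varepsilon_{y(A)}=y(\iota_A)$, which is the image under $\eta$ of the class $\id_{y(A)}\in\pi_0y(A)(A)$. Now apply \eqref{U} and \eqref{yoneda}.
\end{proof}

\section{The Kasparov category in $\ho\ikk$}\label{kasparov}

Let $\KKcat$ be the Kasparov category of separable $C^*$-algebras, with its usual tensor product induced by $\prot$. We write Kasparov products as composites, and $[g]$ for the class of a $*$-homomorphism $g$. The distinguished triangles of $\KKcat$ are the diagrams isomorphic to a mapping cone sequence $SB\to\Cone(f)\to A\to B$ (see \cite{MN}).

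Let $i_0,i_1:A\to A*A$ be the inclusions into the free product. Let $qA$ be the kernel of $\id*\id:A*A\to A$, and let $\rho_A:qA\to A$ be the restriction of $\id*0$. Fix isometries $v_0,v_1$ of $\ell^2$ with orthogonal ranges. The {\em orthogonal sum} on $\Hom(qA,\cpt\prot B)$ is $\varphi\oplus\psi=\Ad(v_0\otimes1)\varphi+\Ad(v_1\otimes1)\psi$. We use three classical facts.

\begin{enumerate}
\item[(K1)] {\em The Cuntz picture} (\cite{Cun83,Cun87}; see also Section 3 of \cite{CG}). The classes $[\iota_B]$ and $[\rho_A]$ are invertible, and
$$\varphi\mapsto\langle\varphi\rangle:=[\iota_B]^{-1}[\varphi][\rho_A]^{-1}$$
is a bijection $\pi_0\Hom(qA,\cpt\prot B)\to\KK(A,B)$ that takes $\oplus$ to addition.
\item[(K2)] {\em Bott periodicity} (\cite{Kas}; see also Section 19.2 of \cite{Bla}). The suspension functor $S:\KKcat\to\KKcat$, which satisfies $S[g]=[Sg]$, is fully faithful.
\item[(K3)] {\em Excision} (\cite{CS}; see also Section 19.5 of \cite{Bla}). For every semisplit surjection $f$ the class $[\theta_f]$ is invertible.
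\end{enumerate}

\subsection{An explicit noncommutative spectrum}
Set
$$P_A=Uj(qA)=\Hom(qA,\cpt\prot-)\in\iNS,\qquad u_A=\iota_A\circ\rho_A\in P_A(A).$$
Then $\langle u_A\rangle=1_A$. By (K1) we have $\pi_m(P_A(B),0)\cong\KK(A,S^mB)$ for $m\geq0$, naturally for $*$-homomorphisms in the variable $B$.

The map $Si_0*Si_1:SA*SA\to S(A*A)$ restricts to a map $s_A:qSA\to SqA$ that satisfies $S\rho_A\circ s_A=\rho_{SA}$. Identifying $S(\cpt\prot B)$ with $\cpt\prot SB$, we obtain a continuous pointed map
$$\sigma:P_A(B)\to P_{SA}(SB)=\Omega P_{SA}(B),\qquad\sigma(\varphi)=S\varphi\circ s_A.$$
It is natural in $B$ and preserves $\oplus$. The relations $S\rho_A\circ s_A=\rho_{SA}$ and $S\iota_B=\iota_{SB}$ give
\begin{equation}\label{sigma}
\sigma(u_A)=u_{SA}\qquad\text{and}\qquad\langle\sigma(\varphi)\rangle=S\langle\varphi\rangle.
\end{equation}

\begin{prop}\label{Pspectrum}
The sequence $\bP_A=(P_{S^nA})_{n\geq0}$ with the structure maps $\sigma$ is a $\cpt$-stable object of $\pNSp$.
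\end{prop}

\begin{proof}
Each $P_D$ is $\cpt$-stable, as it lies in the image of $U$. We must show that the maps $\sigma:P_D(B)\to P_{SD}(SB)$ and $P_D(\theta_f)$ are weak equivalences.

By Lemma \ref{isometry}, $\oplus$ makes $P_D(B)$ a homotopy associative $H$-space with homotopy unit $0$. Its components form a group by (K1), so its translations are homotopy equivalences. Both maps in question preserve $\oplus$. It is therefore enough to check that they are bijective on $\pi_m(-,0)$ for all $m\geq0$.

By \eqref{sigma}, applied to $S^mB$, the map $\pi_m(\sigma)$ is $S:\KK(D,S^mB)\to\KK(SD,S^{m+1}B)$ up to a permutation of the suspension coordinates. It is bijective by (K2). The map $\pi_mP_D(\theta_f)$ is composition with $S^m[\theta_f]$, which is bijective by (K3).
\end{proof}

\subsection{The universal property of $\bP_A$}
The next Lemma and its proof by rotation are due to Cuntz \cite{Cun87}.

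\begin{lem}\label{qlemma}
If $Y\in\pNSp$ is $\cpt$-stable, then $Y(\rho_A):Y(qA)\to Y(A)$ is an equivalence.
\end{lem}

\begin{proof}
Choose a path $(p_t)_{t\in[0,1]}$ of rank one projections in $\cpt$ with $p_0e=0$ and $p_1=e$. Define $c:A*A\to A\oplus A$ and $d:A\oplus A\to\cpt\prot(A*A)$ by
$$c(i_0a)=(a,0),\qquad c(i_1b)=(0,b),\qquad d(a,b)=e\otimes i_0a+p_0\otimes i_1b.$$
The formulas $i_0a\mapsto e\otimes i_0a$ and $i_1b\mapsto p_t\otimes i_1b$ define a homotopy from $d\circ c$ to $\iota_{A*A}$. The formula $(a,b)\mapsto e\otimes(a,0)+p_t\otimes(0,b)$ defines a homotopy from $(\id_\cpt\otimes c)\circ d$ to $\iota_{A\oplus A}$. So $Y(d)$ has a right and a left inverse, and hence $Y(d)$ and $Y(c)$ are equivalences.

Since $Y$ preserves finite products, we get $Y(A*A)\simeq Y(A)\oplus Y(A)$, with $Y(i_0)$ and $Y(i_1)$ the inclusions of the summands. Thus $\id*\id$ induces the sum map and $\id*0$ induces the first projection. The functor $Y$ takes the split extension $0\to qA\to A*A\to A\to0$ to a fiber sequence. Hence $\pi_*Y(qA)$ is the subgroup of pairs $(x,-x)$, which the first projection maps bijectively onto $\pi_*Y(A)$.
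\end{proof}

\begin{prop}\label{Pfree}
The pair $(\bP_A,u_A)$ is free on $A$.
\end{prop}

\begin{proof}
Let $Y\in\pNSp$ be $\cpt$-stable. For any $D$ and $n$ consider the composite
$$\Map(P_D,Y_n)\overset{\eta^*}{\longrightarrow}\Map(j(qD),Y_n)\simeq Y_n(qD)\xrightarrow{Y_n(\rho_D)}Y_n(D).$$
It is an equivalence by \eqref{U}, the Yoneda lemma, and Lemma \ref{qlemma}. By naturality it is evaluation at the point $\eta(\rho_D)=\iota_D\circ\rho_D=u_D$.

By \eqref{tower}, $\Map(\bP_A,Y)$ is the limit of the tower of spaces $\Map(P_{S^nA},Y_n)$. Put $D=S^nA$. In view of \eqref{loop}, the transition map $t_n$ of this tower sends $g:P_{SD}\to Y_{n+1}$ to the composite
$$P_D\overset{\sigma}{\longrightarrow}P_{SD}(S-)\overset{g}{\longrightarrow}Y_{n+1}(S-)\simeq\Omega Y_{n+1}\simeq Y_n.$$
Since $\sigma(u_D)=u_{SD}$, the square
$$\begin{CD}
\Map(P_{SD},Y_{n+1}) @>{t_n}>> \Map(P_D,Y_n)\\
@V{\ev_{u_{SD}}}V{\simeq}V @V{\simeq}V{\ev_{u_D}}V\\
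Y_{n+1}(SD) @>{\simeq}>> Y_n(D)
\end{CD}$$
commutes up to homotopy. So every $t_n$ is an equivalence, and the limit is equivalent to the term with $n=0$. Thus evaluation at $u_A$ is an equivalence $\Map(\bP_A,Y)\simeq\Map(P_A,Y_0)\simeq Y_0(A)$.
\end{proof}

\subsection{The embedding}

\begin{thm}\label{main}
There is a unique functor $\Theta:\KKcat\to\ho\ikk$ with $\Theta(A)=\kk(A)$ and $\Theta[g]=\kk(g)$ for all $*$-homomorphisms $g$. It is fully faithful, exact, and symmetric monoidal. In particular, for all separable $C^*$-algebras $A$ and $B$ we have a natural isomorphism of groups
$$\KK(A,B)\cong\ho\ikk(\kk(A),\kk(B)).$$
It is induced by an equivalence of spectra $\bP_A(B)\simeq\smap_{\ikk}(\kk(A),\kk(B))$.
\end{thm}

\begin{proof}
By Propositions \ref{Mfree} and \ref{Pfree} there is an equivalence $\bP_A\simeq M_A$ in $\pNSp$ that takes $u_A$ to $\id_{\kk(A)}$. Applying $\pi_0$ and (K1), we get bijections $\Theta:\KK(A,B)\to\ho\ikk(\kk(A),\kk(B))$ with
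\begin{equation}\label{natural}
\Theta(1_A)=\id_{\kk(A)}\qquad\text{and}\qquad\Theta([g]x)=\kk(g)\Theta(x)
\end{equation}
for all $x\in\KK(A,B)$ and all $*$-homomorphisms $g:B\to C$. In particular, $\Theta[g]=\kk(g)$.

We check that $\Theta$ respects composition. If $[g]$ is invertible, then by \eqref{natural} composition with $\kk(g)$ is bijective on morphisms out of every $\kk(A)$. So $\kk(g)$ is invertible, by the Yoneda lemma in the full subcategory of $\ho\ikk$ on these objects. By (K1) any $z\in\KK(B,C)$ has the form $[\iota_C]^{-1}[\varphi][\rho_B]^{-1}$. Three applications of \eqref{natural} now give
$$\Theta(zx)=\kk(\iota_C)^{-1}\kk(\varphi)\kk(\rho_B)^{-1}\Theta(x).$$
The case $x=1_B$ reads $\Theta(z)=\kk(\iota_C)^{-1}\kk(\varphi)\kk(\rho_B)^{-1}$, whence $\Theta(zx)=\Theta(z)\Theta(x)$. Thus $\Theta$ is a fully faithful functor. It is unique, because any functor extending $\kk$ satisfies this formula for $\Theta(z)$. It is additive, because $\kk$ preserves finite products.

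Finally, $\kk$ is left exact and symmetric monoidal. So there are isomorphisms
$$\kk(SB)\cong\Omega\kk(B)\qquad\text{and}\qquad\kk(A)\otimes\kk(B)\cong\kk(A\prot B),$$
natural for $*$-homomorphisms. By (K1) every morphism of $\KKcat$ is a composite of classes of $*$-homomorphisms and inverses of such classes, so these isomorphisms are natural on $\KKcat$. The second one makes $\Theta$ symmetric monoidal, with the unit and the coherence conditions inherited from $\kk$. A mapping cone sequence $SB\to\Cone(f)\to A\to B$ is a sequence of iterated fibers in $\iCsep$. Hence $\kk$ takes it to the sequence of iterated fibers $\Omega\kk(B)\to\kk(\Cone(f))\to\kk(A)\to\kk(B)$, which is a distinguished triangle. (Any sign required by the convention for triangles is absorbed in the first isomorphism.) So $\Theta$ is exact.
\end{proof}

\begin{rem}
Bott periodicity and excision were each used once, in the proof of Proposition \ref{Pspectrum}. Conversely, both follow at once from Theorem \ref{main}, since the functor $\Omega$ and the maps $\kk(\theta_f)$ are invertible in $\ikk$. Every proof of the theorem therefore either quotes them or reproves them.
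\end{rem}

\end{document}
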